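\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\sL}{{\mathbf \Lambda}}
\newcommand{\sQ}{{\rm sQSym}}
\newcommand{\sN}{{\rm sNSym}}
\newcommand{\scal}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rev}{rev}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\title{A short proof of the Hopf algebra structure of symmetric and quasisymmetric functions in superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the results of Fishel, Lapointe and Pinto on the Hopf algebras of symmetric, quasisymmetric and noncommutative symmetric functions in superspace. Self-duality of the first is reduced to a binomial count on power sums, with no use of Schur or Macdonald polynomials. The antipode of the second is found by inverting an ordered product, with no induction and no cancellation argument. The structure of the third follows by transposition.
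\end{abstract}

\maketitle

\section{Introduction}

Symmetric functions in superspace are series in commuting variables $x_1,x_2,\dots$ and anticommuting variables $\theta_1,\theta_2,\dots$ that are unchanged when the two families are permuted simultaneously. They arose in supersymmetric integrable systems, and their classical bases are studied in \cite{DLM}.

Ordinary symmetric functions form a Hopf subalgebra of the quasisymmetric functions \cite{Ge,MR,E}, whose dual is the algebra of noncommutative symmetric functions \cite{GKLLRT}. Fishel, Lapointe and Pinto \cite{FLP} carried this picture to superspace. Their main result has three parts: (1) the ring $\sL$ of symmetric functions in superspace is a cocommutative self-dual Hopf algebra, with explicit coproduct and antipode; (2) its quasisymmetric analogue $\sQ$ is a Hopf algebra containing $\sL$, with explicit product, coproduct and antipode on the monomial basis; (3) the dual $\sN$ is a free algebra, and its natural projection onto $\sL$ is adjoint to the inclusion $\sL\subset\sQ$. We prove these three parts in Sections~\ref{secsym}, \ref{secqsym} and~\ref{secnsym}, using no result of \cite{FLP}.

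In \cite{FLP}, cocommutativity and self-duality are deduced from the coproduct of the Schur functions in superspace. That coproduct rests on Cauchy identities and on a duality inherited from Macdonald polynomials in superspace. Later work \cite{AGM,HYY} quotes the result. We reverse the order of the argument. Both properties can be read off the power sums, as is familiar in the commuting case (compare \cite[I.5]{M}), and the coproduct of the Schur functions is then a formal consequence. The duality of Schur functions is needed only to restate our formulas in Corollary~\ref{corschur}, on which nothing else depends.

The longest proof in \cite{FLP} is that of the antipode formula in $\sQ$. It adapts Ehrenborg's induction \cite{E}, and cancels three types of signed lattice paths against each other. The shortest earlier route that we know is the dual one of Arcis, Gonz\'alez and M\'arquez \cite{AGM}. They compute the antipode of the odd generators of $\sN$ by induction, quote the classical formula for the even ones, and extend by signed anti-multiplicativity. Our proof needs none of these steps, nor the dual algebra. The antipode axioms are the coefficients of the statement that $U_N^{-1}\cdots U_1^{-1}$ is the inverse of $U_1\cdots U_N$, for suitable series $U_i$.

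Without anticommuting variables, this ordered product is the Cauchy kernel of \cite{GKLLRT}, and inverting it is the passage to the opposite alphabet \cite{KLT,AFM}. (Other proofs in that setting are in \cite{ABS,BS,DM,Z}.) What we add is the observation that the computation can be arranged so that it never exchanges two variables. It therefore holds in superspace as it stands, and the fermionic sign comes from a single reversal at the end.

The product and coproduct in $\sQ$ and the presentation of $\sN$ already have short proofs in \cite{FLP}, and we include essentially the same ones. Finally, the sign conventions printed in the arXiv version of \cite{FLP} are not quite compatible with one another. There are two equivalent ways of reconciling them, and our proof covers both (see Section~\ref{sechopf} and Remark~\ref{remsign}).

\section{Hopf algebras}\label{sechopf}

We work over $\Q$. Our Hopf algebras are bigraded by a {\bf total degree} and a {\bf fermionic degree}, with finite-dimensional components. We write $m_f$ for the fermionic degree of a homogeneous element $f$. The axioms are the usual ones \cite{GR}, taken with the twist $\tau(f\otimes g)=(-1)^{m_fm_g}g\otimes f$. Thus
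\[
(f\otimes g)(u\otimes v)=(-1)^{m_gm_u}fu\otimes gv,
\]
and the words {\bf commutative} and {\bf cocommutative} refer to $\tau$. The counit $\epsilon$ is always the constant term. A bialgebra morphism $\varphi$ between Hopf algebras respects the antipodes, since $S\varphi$ and $\varphi S$ are both convolution inverses of $\varphi$.

Consider a bilinear pairing between two Hopf algebras for which distinct bidegrees are orthogonal, and extend it to tensors by
\begin{equation}\label{plain}
\langle f\otimes g,u\otimes v\rangle=\langle f,u\rangle\langle g,v\rangle .
\end{equation}
It is a {\bf Hopf pairing} if products are adjoint to coproducts, units to counits, and the antipodes to each other. A Hopf algebra is {\bf self-dual} if it has a nondegenerate Hopf pairing with itself. Since $\tau$ is its own transpose, the graded dual of a Hopf algebra is a Hopf algebra under the transposed maps, and the transpose of a Hopf morphism is a Hopf morphism.

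The topologist's convention inserts the sign $(-1)^{m_gm_u}$ in \eqref{plain}. Because
\begin{equation}\label{binom}
\binom{j}{2}+\binom{k}{2}+jk=\binom{j+k}{2},
\end{equation}
a pairing is a Hopf pairing in our sense if and only if
\begin{equation}\label{twisted}
\langle f,u\rangle'=(-1)^{\binom{m_f}{2}}\langle f,u\rangle
\end{equation}
is one in the topologist's sense. The two conventions therefore give the same dual Hopf algebra and the same notion of self-duality. We use \eqref{plain} throughout.

\section{Symmetric functions in superspace}

\subsection{Parts and alphabets}
A {\bf part} is an element of $\{1,2,\dots\}\cup\{\dot0,\dot1,\dots\}$. The part $r$ has bidegree $(r,0)$ and the dotted part $\dot k$ has bidegree $(k,1)$. For the alphabet $X=(x_1,x_2,\dots;\theta_1,\theta_2,\dots)$, put
\[
X_i^{r}=x_i^r\qquad\text{and}\qquad X_i^{\dot k}=\theta_ix_i^k .
\]
Parts are added by adding bidegrees, the sum of two dotted parts being undefined. Hence $X_i^aX_i^b=X_i^{a+b}$ when $a+b$ is defined, and $X_i^aX_i^b=0$ otherwise. In a sum over $b+c=a$ we also allow $b$ or $c$ to be the undotted $0$.

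A {\bf dotted composition} is a finite sequence of parts $\alpha=(\alpha_1,\dots,\alpha_l)$. We write $\ell(\alpha)=l$ for its length, $m_\alpha$ for its number of dotted parts, $\rev(\alpha)$ for the reversed sequence and $\alpha\cdot\beta$ for concatenation. A {\bf superpartition} $\Lambda$ is a dotted composition made of strictly decreasing dotted parts followed by weakly decreasing undotted parts. We write $\Lambda\vdash a$ if its parts add up to $a$. We let $n_r(\Lambda)$ be the multiplicity of the undotted part $r$, and set $z_\Lambda=\prod_r r^{n_r(\Lambda)}n_r(\Lambda)!$.

All series in $X$ have bounded degree. Let $Y$ be a second alphabet, whose odd variables anticommute with those of $X$. Then $f\otimes g\mapsto f(X)g(Y)$ is an injective algebra morphism, which we treat as an identification.

\subsection{Monomial symmetric functions and power sums}
Let $\sL$ be the ring of series that are invariant under permutations of the indices. It has a basis indexed by superpartitions, in which $m_\Lambda$ is the sum of the distinct terms $X_{i_1}^{\Lambda_1}\cdots X_{i_l}^{\Lambda_l}$ with pairwise different indices. (A monomial with a repeated dotted part is negated by a transposition, so it does not occur in an invariant series.) To avoid a clash of notation, the number of dotted parts of a superpartition $\Lambda$ will be written $m(\Lambda)$.

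The power sums are $p_a=\sum_iX_i^a$ and $p_\Lambda=p_{\Lambda_1}\cdots p_{\Lambda_l}$. In $p_\Lambda$, the terms with pairwise different indices add up to $\bigl(\prod_r n_r(\Lambda)!\bigr)m_\Lambda$, and the others to a combination of $m_\Omega$ with $\ell(\Omega)<\ell(\Lambda)$. So the $p_\Lambda$ are a basis. In other words, $\sL$ is the polynomial algebra on the $p_r$ tensored with the exterior algebra on the $p_{\dot k}$. The scalar product and the algebra involution $\omega$ are defined by
\[
\scal{p_\Lambda}{p_\Omega}=\delta_{\Lambda\Omega}z_\Lambda,\qquad
\omega(p_r)=(-1)^{r-1}p_r,\qquad \omega(p_{\dot k})=(-1)^kp_{\dot k}.
\]

\subsection{Elementary and homogeneous symmetric functions}
For undotted $r\ge0$, let $e_r$ and $h_r$ be the ordinary elementary and complete symmetric functions. Their odd companions, denoted $\tilde e_k$ and $\tilde h_k$ in \cite{FLP}, are
\[
e_{\dot k}=m_{(\dot0,1^k)}\qquad\text{and}\qquad
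h_{\dot k}=\sum_i\sum_{|\mu|=k}(\mu_i+1)\,\theta_ix^\mu ,
\]
where $\mu$ runs over exponent vectors. The products $e_\Lambda$ and $h_\Lambda$ are formed like $p_\Lambda$. We have (compare \cite{DLM})
\begin{equation}\label{odd}
h_{\dot k}=\sum_{n=0}^kp_{\dot n}\,h_{k-n}\qquad\text{and}\qquad
e_{\dot k}=\sum_{n=0}^k(-1)^np_{\dot n}\,e_{k-n}.
\end{equation}
Indeed, $\theta_ix^\mu$ occurs in the first sum once for each $n=0,\dots,\mu_i$. The second identity is the coefficient of $t^k$ in
$\sum_i\theta_i\prod_{j\ne i}(1+x_jt)=\sum_i\theta_i(1+x_it)^{-1}\prod_j(1+x_jt)$.

For every part $a$ we now have
\begin{equation}\label{hp}
h_a=\sum_{\Lambda\vdash a}\frac{p_\Lambda}{z_\Lambda}\qquad\text{and}\qquad \omega(e_a)=h_a .
\end{equation}
For undotted $a$ these are textbook identities \cite[I.2]{M}, and substituting them in \eqref{odd} gives the dotted case.

\section{The Hopf algebra of symmetric functions in superspace}\label{secsym}

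\subsection{Coproduct and antipode}
For $f\in\sL$, let $\Delta f=f(X,Y)$ be its value on the union of the two alphabets.

\begin{proposition}\label{propsym}
The ring $\sL$ is a commutative and cocommutative Hopf algebra in which every $p_a$ is primitive. Its antipode is given by $S(p_\Lambda)=(-1)^{\ell(\Lambda)}p_\Lambda$.
\end{proposition}

\begin{proof}
The map $\Delta$ is an algebra morphism with $\Delta p_a=p_a\otimes1+1\otimes p_a$, so it takes values in $\sL\otimes\sL$. Let $S$ be the algebra morphism $p_a\mapsto-p_a$. The multiplication $\sL\otimes\sL\to\sL$ is also an algebra morphism, because $\sL$ is commutative. Hence coassociativity, cocommutativity, and the counit and antipode axioms are all equalities between algebra morphisms. Each is clear on the generators $p_a$.
\end{proof}

\begin{corollary}\label{coreh}
For every part $a$,
\[
\Delta e_a=\sum_{b+c=a}e_b\otimes e_c\qquad\text{and}\qquad \Delta h_a=\sum_{b+c=a}h_b\otimes h_c .
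\]
In bidegree $(n,m)$ we have $S=(-1)^{n+m}\omega$, and in particular $S(e_\Lambda)=(-1)^{n+m}h_\Lambda$.
\end{corollary}

\begin{proof}
For undotted $a$, split each monomial into its factors from $X$ and from $Y$. For dotted $a$, apply $\Delta$ to \eqref{odd} and use the undotted case and the primitivity of $p_{\dot n}$. The algebra morphisms $S$ and $(-1)^{n+m}\omega$ agree on the $p_a$, and the last formula follows from \eqref{hp}.
\end{proof}

\subsection{Self-duality}

\begin{proposition}\label{propdual}
For all $f,g,h\in\sL$,
\begin{equation}\label{selfdual}
\scal{gh}{f}=\scal{g\otimes h}{\Delta f}.
\end{equation}
The scalar product is a Hopf pairing, and $\sL$ is self-dual.
\end{proposition}

\begin{proof}
Take $g=p_\Omega$, $h=p_\Gamma$ and $f=\pm p_\Lambda$. The terms of $\Delta f$ are obtained by sending each factor of $f$ to the left or to the right of the tensor sign. So both sides of \eqref{selfdual} vanish unless the parts of $\Lambda$ are those of $\Omega$ and $\Gamma$ taken together. In that case choose the sign so that $f=p_\Omega p_\Gamma$. The left side is then $z_\Lambda$.

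To obtain $p_\Omega\otimes p_\Gamma$ in $\Delta f$ there is no choice for the odd factors, since they are distinct. Those of $p_\Omega$ go left and those of $p_\Gamma$ go right. They already stand in this order, so no sign appears. The even factors can be distributed in
\[
\prod_r\binom{n_r(\Lambda)}{n_r(\Omega)}=\frac{z_\Lambda}{z_\Omega z_\Gamma}
\]
ways. Hence the right side is $z_\Lambda$ too.

The remaining conditions hold because the scalar product is symmetric and nondegenerate, $\scal{1}{f}=\epsilon(f)$, and $S$ is diagonal in the orthogonal basis $p_\Lambda$.
\end{proof}

\subsection{Schur functions}
The Schur functions in superspace $s_\Lambda$ and $\bar s_\Lambda$ are the limits $q=t=0$ and $q=t=\infty$ of the Macdonald polynomials in superspace \cite{BDLM,JL}. Their coproduct does not depend on this definition. Let $\{b_\Lambda\}$ be any basis of $\sL$ in which $b_\Lambda$ has the bidegree of $\Lambda$, and let $\{b^*_\Lambda\}$ be the dual basis. Define skew elements by $\scal{b_\Omega^*f}{b_\Lambda}=\scal{f}{b_{\Lambda/\Omega}}$ for all $f\in\sL$.

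\begin{corollary}\label{corskew}
For every such basis, and in particular for $s_\Lambda$ and $\bar s_\Lambda$,
\begin{equation}\label{skew}
\Delta b_\Lambda=\sum_\Omega b_\Omega\otimes b_{\Lambda/\Omega}
=\sum_\Omega(-1)^{m(\Omega)(m(\Lambda)-m(\Omega))}\,b_{\Lambda/\Omega}\otimes b_\Omega .
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{selfdual}, the first two expressions have the same scalar product with every $b^*_\Omega\otimes f$. The second equality is cocommutativity.
\end{proof}

Define $c$ and $\bar c$ by $s_\Gamma s_\Omega=\sum_\Lambda c^\Lambda_{\Gamma\Omega}s_\Lambda$ and $\bar s_\Gamma\bar s_\Omega=\sum_\Lambda\bar c^\Lambda_{\Gamma\Omega}\bar s_\Lambda$. To restate our formulas with these coefficients, we quote from \cite{BDLM,JL} that
\begin{equation}\label{quoted}
s^*_\Lambda=(-1)^{\binom{m(\Lambda)}{2}}\omega\bar s_{\Lambda'},\qquad
\bar s^*_\Lambda=(-1)^{\binom{m(\Lambda)}{2}}\omega s_{\Lambda'},\qquad
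c^\Lambda_{\Gamma\Omega}=c^{\Lambda'}_{\Omega'\Gamma'} .
\end{equation}
Here $\Lambda\mapsto\Lambda'$ is conjugation, an involution on superpartitions that preserves the bidegree.

\begin{corollary}\label{corschur}
If $\Lambda$ has bidegree $(n,m)$, then
\begin{align*}
\Delta s_\Lambda&=\sum_{\Gamma,\Omega}\bar c^{\Lambda'}_{\Omega'\Gamma'}\,s_\Gamma\otimes s_\Omega, &
S(s_\Lambda)&=(-1)^{n+\binom{m+1}{2}}\bar s^*_{\Lambda'},\\
\Delta\bar s_\Lambda&=\sum_{\Gamma,\Omega}c^{\Lambda}_{\Gamma\Omega}\,\bar s_\Gamma\otimes\bar s_\Omega, &
S(\bar s_\Lambda)&=(-1)^{n+\binom{m+1}{2}}s^*_{\Lambda'}.
\end{align*}
\end{corollary}

\begin{proof}
By \eqref{selfdual}, the coefficient of $s_\Gamma\otimes s_\Omega$ in $\Delta s_\Lambda$ is $\scal{s^*_\Gamma s^*_\Omega}{s_\Lambda}$. By \eqref{quoted} and \eqref{binom},
\[
s^*_\Gamma s^*_\Omega=(-1)^{\binom{m(\Gamma)+m(\Omega)}{2}}\omega(\bar s_{\Omega'}\bar s_{\Gamma'})
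=\sum_\Lambda\bar c^{\Lambda'}_{\Omega'\Gamma'}\,s^*_\Lambda .
\]
The same computation for $\bar s_\Lambda$ gives the coefficient $c^{\Lambda'}_{\Omega'\Gamma'}=c^\Lambda_{\Gamma\Omega}$. The antipodes follow from \eqref{quoted} and $S=(-1)^{n+m}\omega$.
\end{proof}

\begin{remark}\label{remsign}
The arXiv version of \cite{FLP} combines the topologist's rule for tensors with the scalar product $\scal{\cdot}{\cdot}$, without the factor in \eqref{twisted}. One of the two must be changed: otherwise $g=p_{\dot1}$, $h=p_{\dot0}$ and $f=gh$ give $1$ on the left of \eqref{selfdual} and $-1$ on the right. If dual bases and skew elements are defined with the form \eqref{twisted}, then by \eqref{binom} the sign in \eqref{skew} is absorbed into $b_{\Lambda/\Omega}$. This gives $\Delta s_\Lambda=\sum_\Omega s_{\Lambda/\Omega}\otimes s_\Omega$, as printed in \cite[Corollary 4.3]{FLP}. The same sign accounts for the order of the lower indices in Corollary~\ref{corschur}, which is opposite to the one printed there.
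\end{remark}

\section{The Hopf algebra of quasisymmetric functions in superspace}\label{secqsym}

\subsection{Monomial quasisymmetric functions}
A series belongs to $\sQ$ if, for each dotted composition $\alpha$, the coefficient of $X_{i_1}^{\alpha_1}\cdots X_{i_l}^{\alpha_l}$ is the same for all $i_1<\dots<i_l$. A basis of $\sQ$ is therefore given by
\[
M_\alpha=\sum_{i_1<\dots<i_l}X_{i_1}^{\alpha_1}\cdots X_{i_l}^{\alpha_l}.
\]
This formula defines $M_\alpha$, and by linearity every element of $\sQ$, on any totally ordered alphabet.

Label the columns of a grid by the parts of $\alpha$ and its rows, from the bottom, by those of $\beta$. Call a cell dotted if both its labels are dotted. An {\bf overlapping shuffle} of $\alpha$ and $\beta$ is a path $P$ from $(0,0)$ to $(\ell(\alpha),\ell(\beta))$, with steps $(1,0)$, $(0,1)$ and $(1,1)$, that crosses no dotted cell diagonally. Recording $\alpha_q$, $\beta_p$ or $\alpha_q+\beta_p$ for a step across column $q$, row $p$ or both gives a dotted composition $\Gamma(P)$. Let $\sign(P)=(-1)^d$, where $d$ is the number of dotted cells below $P$.

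\begin{proposition}\label{propprod}
On every totally ordered alphabet,
\[
M_\alpha M_\beta=\sum_P\sign(P)\,M_{\Gamma(P)},
\]
where $P$ runs over the overlapping shuffles of $\alpha$ and $\beta$.
\end{proposition}

\begin{proof}
A term of the product is given by two increasing sequences of indices $(i_q)$ and $(j_p)$. Read their union in increasing order. Take a horizontal, vertical or diagonal step according as the index belongs to the first sequence only, the second only, or both. The path and the union together determine the two sequences. The term vanishes if the path crosses a dotted cell diagonally. Otherwise, sorting its factors moves $X_{j_p}^{\beta_p}$ past $X_{i_q}^{\alpha_q}$ exactly when $j_p<i_q$, that is, when their cell lies below the path. So the terms with path $P$ add up to $\sign(P)M_{\Gamma(P)}$.
\end{proof}

\subsection{Bialgebra structure}
Order the union of $X$ and $Y$ by placing $X$ first, and set $\Delta f=f(X,Y)$.

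\begin{proposition}\label{propbi}
The space $\sQ$ is a commutative, graded and connected bialgebra, with
\begin{equation}\label{deconc}
\Delta M_\alpha=\sum_{\beta\cdot\gamma=\alpha}M_\beta\otimes M_\gamma .
\end{equation}
The inclusion $\iota:\sL\to\sQ$ is a bialgebra morphism.
\end{proposition}

\begin{proof}
An increasing sequence of indices in the union consists of one for $X$ followed by one for $Y$. This gives \eqref{deconc}, from which coassociativity and the counit axiom are clear. By Proposition~\ref{propprod}, $\sQ$ is closed under products, and the structure constants are the same on $X$ as on the union. Thus $\Delta$ is an algebra morphism, as is $\epsilon$. All these maps respect the bidegree, and the component of bidegree $(0,0)$ is $\Q$. Finally, the generators $p_a=M_{(a)}$ of $\sL$ are primitive for both coproducts.
\end{proof}

\subsection{Antipode}
Write $\gamma\trianglerighteq\beta$ if $\gamma$ is obtained from $\beta$ by repeatedly adding two adjacent parts that are not both dotted. Equivalently, $\beta$ can be cut into consecutive blocks, each with at most one dotted part, whose sums are the parts of $\gamma$. The cutting is determined by $\gamma$, because every part, including $\dot0$, has nonzero bidegree.

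\begin{proposition}\label{propanti}
The bialgebra $\sQ$ is a Hopf algebra, with antipode
\begin{equation}\label{antipode}
S(M_\alpha)=(-1)^{\ell(\alpha)+\binom{m_\alpha}{2}}\sum_{\gamma\,\trianglerighteq\,\rev(\alpha)}M_\gamma .
\end{equation}
Consequently $\sL$ is a Hopf subalgebra of $\sQ$.
\end{proposition}

\begin{proof}
Put
\[
W_\alpha=(-1)^{l}\sum_{i_1\ge\dots\ge i_l}X_{i_1}^{\alpha_1}\cdots X_{i_l}^{\alpha_l},\qquad l=\ell(\alpha).
\]
Take free noncommuting letters $t_a$, one for each part, that commute with all the $x_i$ and $\theta_i$. Write $t_\alpha=t_{\alpha_1}\cdots t_{\alpha_l}$. In the ring of formal series in these letters, let $U_i=1+\sum_aX_i^at_a$. Its inverse is the geometric series
\[
U_i^{-1}=\sum_\alpha(-1)^{\ell(\alpha)}X_i^{\alpha_1}\cdots X_i^{\alpha_{\ell(\alpha)}}\,t_\alpha .
\]
Restrict to the indices $1,\dots,N$. Multiplying out, with the variables left in the order in which they come, gives
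\[
U_1\cdots U_N=\sum_\alpha M_\alpha t_\alpha\qquad\text{and}\qquad
U_N^{-1}\cdots U_1^{-1}=\sum_\alpha W_\alpha t_\alpha .
\]
These two series are inverse to each other, so
\[
\sum_{\beta\cdot\gamma=\alpha}W_\beta M_\gamma=\epsilon(M_\alpha)=\sum_{\beta\cdot\gamma=\alpha}M_\beta W_\gamma .
\]
This holds for every $N$, hence on the whole alphabet. By \eqref{deconc}, these are the antipode axioms for the map $M_\alpha\mapsto W_\alpha$.

It remains to see that $W_\alpha$ is the right side of \eqref{antipode}, and so lies in $\sQ$. Reverse the factors of each term. This costs the sign $(-1)^{\binom{m_\alpha}{2}}$, and leaves the exponents $\rev(\alpha)$ on weakly increasing indices. The runs of equal indices cut $\rev(\alpha)$ into blocks. For a given cutting, the reversed monomials vanish if some block has two dotted parts, and otherwise add up to $M_\gamma$, where $\gamma$ lists the block sums.
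\end{proof}

\begin{example}
For $\alpha=(\dot0,2,\dot1)$ we get
\[
S(M_\alpha)=-\sum_{i\ge j\ge k}\theta_i\,x_j^2\,\theta_kx_k
=\sum_{k\le j\le i}\theta_kx_k\,x_j^2\,\theta_i
=M_{(\dot1,2,\dot0)}+M_{(\dot3,\dot0)}+M_{(\dot1,\dot2)} .
\]
The terms with $i=j=k$ vanish.
\end{example}

\section{Noncommutative symmetric functions in superspace}\label{secnsym}

Let $\sN$ be the graded Hopf dual of $\sQ$, and define its basis $\{H_\alpha\}$ by $\langle H_\alpha,M_\beta\rangle=\delta_{\alpha\beta}$. Put $H_a=H_{(a)}$ for each part $a$, and $H_0=1$.

\begin{proposition}
We have $H_\beta H_\gamma=H_{\beta\cdot\gamma}$, so $\sN$ is the free associative algebra on $H_1,H_2,\dots$ and $H_{\dot0},H_{\dot1},\dots$. Its coproduct is determined by
\[
\Delta H_a=\sum_{b+c=a}H_b\otimes H_c .
\]
\end{proposition}

\begin{proof}
The product formula is the transpose of \eqref{deconc}. The coefficient of $H_\beta\otimes H_\gamma$ in $\Delta H_a$ is that of $M_{(a)}$ in $M_\beta M_\gamma$. By Proposition~\ref{propprod}, only paths with a single step contribute. There is one for each decomposition $a=b+c$, and its sign is $+1$.
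\end{proof}

\begin{corollary}
The algebra morphism $\pi:\sN\to\sL$ given by $\pi(H_a)=h_a$ is a surjective Hopf morphism, and
\begin{equation}\label{adjoint}
\scal{\pi(F)}{g}=\langle F,\iota(g)\rangle\qquad\text{for all }F\in\sN,\ g\in\sL .
\end{equation}
\end{corollary}

\begin{proof}
Define $\pi$ by \eqref{adjoint} instead. By Proposition~\ref{propdual}, it is the transpose of the injective Hopf morphism $\iota$, so it is a surjective Hopf morphism. The number $\langle H_a,\iota(p_\Lambda)\rangle$ is the coefficient of $X_1^a$ in $p_\Lambda$, that is, in $X_1^{\Lambda_1}\cdots X_1^{\Lambda_l}$. It equals $1$ if $\Lambda\vdash a$ and $0$ otherwise. Hence $\pi(H_a)=\sum_{\Lambda\vdash a}p_\Lambda/z_\Lambda$, which is $h_a$ by \eqref{hp}.
\end{proof}

\end{document}
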